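\documentclass[11pt]{article}
\usepackage[margin=2cm, centering]{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{claim}{Claim}

\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\Was}{\mathcal W_2}
\newcommand{\rr}{\mathbf r}
\newcommand{\Wi}{W_{\mathrm{init}}}

\begin{document}
\title{On stability and polynomial-time posterior sampling\\ in McKean--Vlasov models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castre and Nickl \cite{CN} proved that a warm-started Langevin algorithm needs only polynomially many steps to sample the posterior distribution of the interaction potential in a periodic McKean--Vlasov equation. We give a short, self-contained proof of their theorem, under weaker hypotheses. A single test function yields a Lipschitz stability estimate, of which gradient stability is the infinitesimal case. The norms of two Hilbert space valued averages control the log-likelihood together with its gradient and Hessian. The proof needs no posterior contraction theorem, statistical tests or chaining.
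\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

Langevin algorithms mix in polynomial time for smooth, strongly log-concave targets \cite{DM,DK}. Posterior measures in non-linear inverse problems are usually not log-concave, and a badly initialised chain may need exponentially many steps to reach their bulk \cite{BMNW}. Nickl and Wang \cite{NW} showed how a warm start can circumvent this. If the linearised forward map is quantitatively injective, a property called \emph{gradient stability}, then the log-likelihood is concave near the true parameter. If the posterior also concentrates there, it is close to a log-concave `surrogate', which can be sampled efficiently. General versions of this strategy appear in \cite{BN,Alt,N}.

\smallskip

Castre and Nickl \cite{CN} carried it out for the interacting particle model of Nickl, Pavliotis and Ray \cite{NPR}, where the underlying PDE is itself non-linear. They develop a regularity theory for the linearised equation that includes negative Sobolev norms and second time derivatives. They prove separate global and linearised stability estimates, bound three derivatives of the forward map, and establish a posterior contraction rate. They then apply general theorems from \cite{N}, which rest on Hellinger tests and on empirical process bounds for the Hessian of the log-likelihood.

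The purpose of this article is to prove the resulting mixing theorem \cite[Theorem 3.11]{CN} directly. No result of the papers just cited is assumed.

\subsection{General framework}\label{sec:framework}

Let $\phi$ be a probability density on $\T^d=\R^d/\mathbb Z^d$. For a potential $W$, let $\rho_W$ solve
\begin{equation}\label{eq:pde}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho)\quad\text{on }\X=[0,T]\times\T^d,\qquad \rho(0)=\phi .
\end{equation}
The data $Z_N=(Y_i,z_i)_{i\le N}$, whose law is $P^N_{W_0}$, and the log-likelihood are
\begin{equation}\label{eq:data}
Y_i=\rho_{W_0}(z_i)+\varepsilon_i,\qquad \ell_N(W)=-\frac12\sum_{i=1}^N\big(Y_i-\rho_W(z_i)\big)^2 .
\end{equation}
The $z_i$ are uniform on $\X$, the $\varepsilon_i$ are standard normal, and all are independent. Write $\|\cdot\|_\X$ for the $L^2$-norm under the uniform probability measure on $\X$, and put $u_W=\rho_W-\rho_{W_0}$. The empirical risk and its expectation are
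\begin{equation}\label{eq:risk}
L_N(W)=\frac{\ell_N(W_0)-\ell_N(W)}{N}=\frac1N\sum_{i=1}^N\Big(\frac12u_W(z_i)^2-\varepsilon_iu_W(z_i)\Big),
\qquad L(W)=\frac12\|u_W\|_\X^2 .
\end{equation}

Our proof rests on two observations. The first concerns $L$. We test the equation for $\rho_V-\rho_W$ against $(\tau-t)_+\,(V-W)*\phi$, for a small time $\tau$. All derivatives then fall on an explicit function, and we obtain a lower bound for $\|\rho_V-\rho_W\|_\X$ that is \emph{linear} in $\|V-W\|_{L^2}$. This one inequality gives both the curvature of $L$ near the truth and its quadratic growth further away.

The second concerns $L_N-L$. This difference is obtained by applying two random linear functionals, which do not depend on $W$, to $u_W^2$ and to $u_W$. Differentiation in $W$ commutes with them, so only their norms matter.

\begin{claim}
Suppose that $u_W$ and its first two derivatives in $W$ are bounded in a Hilbert space of continuous functions on $\X$ that is a Banach algebra. Then, for $\delta\ge N^{-1/2}$ and with probability at least $1-2e^{-N\delta^2}$, the function $L_N-L$, its gradient and its Hessian are uniformly $O(\delta)$, whatever the dimension of $W$.
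\end{claim}

The precise statements are Lemma \ref{lem:event}(a) and \eqref{eq:C2}. This bound is crude, but the hypotheses of \cite{CN} leave enough room for it.

Several ingredients come from earlier work. Short-time deconvolution by $\phi$ is the idea of \cite{NPR}. The use of the implicit function theorem and of the equation for $\rho_V-\rho_W$ follows \cite{CN}. Weak formulations are familiar in the estimation of interaction kernels \cite{LL,MB}. Comparing empirical and population risks in $C^2$ is the approach of Mei, Bai and Montanari \cite{MBM}, and the Hilbert space bound that we use for it is standard in kernel methods \cite{BM,GBRSS}. The surrogate and the proof of its convexity are those of \cite{NW}. Altmeyer \cite{Alt} observed that convexity can replace tests in bounding the tails of the surrogate, while still using contraction theory for the posterior itself. We discard large potentials by the Fubini argument of \cite{GGV}, applied to a rescaled prior as in \cite{MNP}.

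\subsection{Main results}

The analytic result is Theorem \ref{thm:stab}, which we summarise as follows.

\begin{claim}[Stability]
Suppose that $\phi$ is positive and sufficiently regular, with $|\hat\phi_k|\gtrsim|k|^{-\zeta}$. Then, for bounded potentials and mean-zero trigonometric polynomials $h$ of degree at most $K$, both $\|\rho_{W+h}-\rho_W\|_\X$ and $\|D\rho_W[h]\|_\X$ are at least a constant times $K^{-5(\zeta-1)/2}\|h\|_{L^2}$.
\end{claim}

This implies the gradient stability theorem \cite[Theorem 2.14]{CN}, which has the factor $K^{-3\zeta}$. Our main result is Theorem \ref{thm:mix}. It concerns the posterior $\Pi(\cdot\,|Z_N)$ of an $s$-regular Gaussian prior of dimension $D$, and the unadjusted Langevin algorithm (ULA) $(\vartheta_k)$ for its surrogate.

\begin{claim}[Polynomial mixing]
Let $n=N^{d/(2s+d)}$ with $N$ large. With probability at least $1-5e^{-n}$, the warm-started chain satisfies
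\[
\Was^2\big(\mathcal L(\vartheta_k),\Pi(\cdot\,|Z_N)\big)\le e^{-n}+\varepsilon\qquad\text{for all }k\ge k_{\mathrm{mix}},
\]
for an explicit step size and with $k_{\mathrm{mix}}$ polynomial in $N$, $D$ and $1/\varepsilon$.
\end{claim}

The prior and the algorithm are those of \cite{CN}, and Remark \ref{rem:compare} checks that their theorem follows in full. We also recover their log-concave approximation \cite[Theorem 3.10]{CN}. We do not reprove their contraction rate, which our argument bypasses, or their separate reaction-diffusion example. As in \cite{CN}, the warm start is a hypothesis; see \cite{Wang} for its construction in some elliptic models.

\subsection{Notation}

Function spaces are real and over $\T^d$ unless indicated otherwise. We set $\|f\|_{H^m}^2=\sum_k(1+|k|^2)^m|\hat f_k|^2$ and $C_TH^m=C([0,T];H^m)$, and write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. For integers $m>d/2$ we have $H^m\hookrightarrow C(\T^d)$ and the product inequality \cite[Chapter 13, \S3]{Tay}
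\begin{equation}\label{eq:moser}
\|fg\|_{H^m}\le C\big(\|f\|_{L^\infty}\|g\|_{H^m}+\|f\|_{H^m}\|g\|_{L^\infty}\big),
\end{equation}
so $H^m$ is an algebra. Let $(e_k)_{k\in\mathbb Z^d}$ be the real trigonometric orthonormal basis, with $-\Delta e_k=4\pi^2|k|^2e_k$. For $K\ge1$ the space $\dot E_K=\mathrm{span}\{e_k:0<|k|\le K\}$ has dimension $D\simeq K^d$. We identify it with $\R^D$, so that its $L^2$-norm is the Euclidean norm $|\cdot|$. Matrices carry the operator norm, $\mathcal L(V)$ is the law of $V$, and $\Was^2(\mu,\nu)$ is the infimum of $\E|V-V'|^2$ over all couplings of $V\sim\mu$ and $V'\sim\nu$.

Positive constants $c,C$ may change from line to line. They depend only on $d$, $T$ and the fixed quantities $\beta,\zeta,c_*,\phi_{\min},\|\phi\|_{H^\beta}$ introduced below, and in Section \ref{sec:sampling} also on $s,w,M,c_{\mathrm{pr}}$ and the cut-off $\chi$. Constants $c_R,C_R$ may depend in addition on $R$.

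\section{Gradients and stability in the McKean--Vlasov model}

The following hypothesis on the initial condition is in force throughout.

\begin{assumption}\label{ass:phi}
The density $\phi$ belongs to $H^\beta$ for an integer $\beta\ge3+d$, and $\phi\ge\phi_{\min}>0$. There are $c_*>0$ and $\zeta>\beta+d/2$ such that $|\hat\phi_k|\ge c_*|k|^{-\zeta}$ for all $k\ne0$.
\end{assumption}

\subsection{Derivatives of the forward map}

Put $Q(u,h,v)=u\,\nabla h*v$. Duhamel's formula turns \eqref{eq:pde} into
\begin{equation}\label{eq:mild}
\rho=e^{t\Delta}\phi+\mathcal SQ(\rho,W,\rho),\qquad (\mathcal Sf)(t)=\int_0^te^{(t-t')\Delta}\nabla\cdot f(t')\dd t' .
\end{equation}
We need one estimate for $Q$ and one for $\mathcal S$. Since $|k||\hat h_k|\le\|h\|_{H^1}$ and $|\hat h_k|\le\|h\|_{L^2}$, for integers $m>d/2$,
\begin{equation}\label{eq:Q}
\|Q(u,h,v)\|_{H^m}\le C\|u\|_{H^m}\min\big\{\|h\|_{H^1}\|v\|_{H^m},\ \|h\|_{L^2}\|v\|_{H^{m+1}}\big\}.
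\end{equation}
Next, $ye^{-ty^2}\le t^{-1/2}$ gives $\|e^{t\Delta}\nabla\cdot f\|_{H^m}\le t^{-1/2}\|f\|_{H^m}$. In the equivalent norms $\|f\|_{m,\omega}=\sup_te^{-\omega t}\|f(t)\|_{H^m}$ on $C_TH^m$, with $\omega>0$, this yields
\begin{equation}\label{eq:S}
\|\mathcal Sf\|_{m,\omega}\le\sqrt{\pi/\omega}\,\|f\|_{m,\omega}.
\end{equation}

\begin{proposition}[Forward regularity]\label{prop:reg}
For $W\in W^{2,\infty}$, equation \eqref{eq:pde} has a unique solution $\rho_W\in C_TH^\beta$. The map $W\mapsto\rho_W$ is smooth from $W^{2,\infty}$ to $C_TH^\beta\cap C^1([0,T];H^{\beta-2})$. If $\|W\|_{W^{2,\infty}}\le R$, its derivatives $\rho^{(j)}=D^j\rho_W[h,\dots,h]$ satisfy
\begin{equation}\label{eq:reg}
\|\rho^{(j)}\|_{C_TH^{\beta-j}}+\|\partial_t\rho^{(j)}\|_{C_TH^{\beta-j-2}}\le C_R\|h\|_{L^2}^j,\qquad j=0,1,2.
\end{equation}
\end{proposition}

\begin{proof}
Existence, uniqueness and the bound $\|\rho_W\|_{C_TH^\beta}\le C_R$ are standard; a proof is in Appendix \ref{app:pde}. Write $\rho=\rho_W$ and
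\[
\mathcal Au=\mathcal S\big[Q(u,W,\rho)+Q(\rho,W,u)\big].
\]
Let $m\in\{\beta-2,\beta-1,\beta\}$. By \eqref{eq:Q} and \eqref{eq:S}, $\mathcal A$ has norm at most $1/2$ for $\|\cdot\|_{m,\omega}$ when $\omega=\omega(R)$ is large. Hence $I-\mathcal A$ has an inverse on $C_TH^m$ of norm at most $C_R$.

The difference of the two sides of \eqref{eq:mild} is a continuous polynomial map $W^{2,\infty}\times C_TH^\beta\to C_TH^\beta$, and its partial derivative in $\rho$ is $I-\mathcal A$. By the implicit function theorem and uniqueness, $W\mapsto\rho_W$ is smooth into $C_TH^\beta$. By \eqref{eq:pde}, $W\mapsto\partial_t\rho_W$ is then smooth into $C_TH^{\beta-2}$.

Differentiating \eqref{eq:mild} gives $(I-\mathcal A)\rho^{(j)}=\mathcal Sq_j$ for $j=1,2$, where
\[
q_1=Q(\rho,h,\rho),\qquad q_2=2Q(\rho^{(1)},h,\rho)+2Q(\rho,h,\rho^{(1)})+2Q(\rho^{(1)},W,\rho^{(1)}).
\]
Apply \eqref{eq:Q} with $m=\beta-j$, first for $j=1$ and then for $j=2$. This bounds $q_j$, and hence $\rho^{(j)}$, by $C_R\|h\|_{L^2}^j$ in $C_TH^{\beta-j}$. The bounds on the time derivatives follow from \eqref{eq:pde} and its derivatives,
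\begin{equation}\label{eq:lin}
\partial_t\rho^{(j)}=\Delta\rho^{(j)}+\nabla\cdot\big[Q(\rho^{(j)},W,\rho)+Q(\rho,W,\rho^{(j)})+q_j\big],\qquad \rho^{(j)}(0)=0,\qquad j=1,2,
\end{equation}
by one more application of \eqref{eq:Q}.
\end{proof}

For $j=1$, \eqref{eq:lin} is the linear equation from which the gradient of $\ell_N$ is computed in \cite{CN}.

\subsection{Global stability and gradient stability}

From now on let $\kappa=5(\zeta-1)/2$.

\begin{theorem}[Stability]\label{thm:stab}
Let $K\ge1$, and let $V,W$ have $W^{2,\infty}$-norms at most $R$. If $V-W\in\dot E_K$, then
\begin{equation}\label{eq:stab}
\|\rho_V-\rho_W\|_\X\ge c_RK^{-\kappa}\|V-W\|_{L^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:gradstab}
\|D\rho_W[h]\|_\X\ge c_RK^{-\kappa}\|h\|_{L^2}\qquad\text{for all }h\in\dot E_K.
\end{equation}
\end{theorem}

\begin{proof}
Put $h=V-W$, $v=\rho_V-\rho_W$ and $\psi=h*\phi\in\dot E_K$. Subtracting the two equations gives
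\begin{equation}\label{eq:diff}
\partial_tv=\Delta v+\nabla\cdot(\phi\nabla\psi+p+q),\qquad v(0)=0,
\end{equation}
where
\[
p=(\rho_W-\phi)\,\big(h*\nabla\rho_W\big)+\phi\,\big(h*\nabla(\rho_W-\phi)\big),\qquad
q=v\,\nabla V*\rho_V+\rho_W\nabla V*v .
\]
By \eqref{eq:reg}, $\|\rho_W(t)-\phi\|_{H^{\beta-2}}\le C_Rt$. Since $H^{\beta-2}\hookrightarrow L^\infty\cap H^1$, Young's convolution inequality gives
\[
\|p(t)\|_{L^2}\le C_R\,t\,\|h\|_{L^2},\qquad \|q(t)\|_{L^2}\le C_R\|v(t)\|_{L^2}.
\]
By Parseval's identity and Assumption \ref{ass:phi},
\begin{equation}\label{eq:decon}
\|\nabla\psi\|_{L^2}\ge c_*K^{1-\zeta}\|h\|_{L^2}.
\end{equation}
We can therefore choose $\tau=c_RK^{1-\zeta}\le\min(T,1/K)$ such that $\|p(t)\|_{L^2}\le\frac12\phi_{\min}\|\nabla\psi\|_{L^2}$ for $t\le\tau$.

Multiply \eqref{eq:diff} by $(\tau-t)\psi$ and integrate by parts over $[0,\tau]\times\T^d$:
\[
\int_0^\tau(\tau-t)\langle\phi\nabla\psi+p,\nabla\psi\rangle\dd t
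=\int_0^\tau\Big[-\langle v,\psi\rangle+(\tau-t)\big(\langle v,\Delta\psi\rangle-\langle q,\nabla\psi\rangle\big)\Big]\dd t .
\]
The left side is at least $\frac14\phi_{\min}\tau^2\|\nabla\psi\|_{L^2}^2$. As $\psi\in\dot E_K$ and $\tau K\le1$, we have $\|\psi\|_{L^2}+\tau\|\Delta\psi\|_{L^2}\le C\|\nabla\psi\|_{L^2}$. By the Cauchy--Schwarz inequality, the right side is thus at most $C_R\tau^{1/2}\|v\|_\X\|\nabla\psi\|_{L^2}$. Hence
\[
\|v\|_\X\ge c_R\tau^{3/2}\|\nabla\psi\|_{L^2},
\]
and \eqref{eq:decon} gives \eqref{eq:stab}. For \eqref{eq:gradstab}, apply \eqref{eq:stab} with radius $R+1$ to $V=W+\eta h$, divide by $\eta$, and let $\eta\downarrow0$.
\end{proof}

\section{Polynomial-time sampling of the posterior}\label{sec:sampling}

\subsection{Setting}

\subsubsection{Prior and parameters}

Let $s$ be the regularity index, written $\alpha+1$ in \cite{CN}, and set
\[
\delta=N^{-s/(2s+d)},\qquad n=N\delta^2=\delta^{-d/s}\in[1,N].
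\]
The prior on $\dot E_K$ and the posterior are
\begin{equation}\label{eq:prior}
\Pi=\mathcal N(0,\Sigma),\quad \Sigma=\mathrm{diag}(\sigma_k^2),\quad \sigma_k^2=n^{-1}(1+|k|^2)^{-s},\qquad
\dd\Pi(W|Z_N)\propto e^{\ell_N(W)}\dd\Pi(W).
\end{equation}
Let $W_*$ be the $L^2$-projection of the true mean-zero potential $W_0$ onto $\dot E_K$.

\begin{assumption}\label{ass:stat}
Assumption \ref{ass:phi} holds with $\beta\ge4+d$. The exponents $s,w$ satisfy $2\kappa\le wd<s-2\kappa$. For fixed $M,c_{\mathrm{pr}}>0$,
\[
\|W_0\|_{H^s}\le M,\qquad D\le c_{\mathrm{pr}}n,\qquad \|\rho_{W_*}-\rho_{W_0}\|_\X\le\delta .
\]
\end{assumption}

This assumption is in force for the rest of the section. For fixed $r\in(0,1]$, let $\rr=rD^{-w}\le1$ and define the convex subsets of $\dot E_K$
\[
\B=\{|W-W_*|\le\rr\},\qquad \B'=\{|W-W_*|\le3\rr/8\},\qquad \Theta_R=\{\|W\|_{W^{2,\infty}}\le R\}.
\]
Since $K\le C\delta^{-1/s}$, the two bounds on $wd$ give
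\begin{equation}\label{eq:scales}
\rr\le CrK^{-2\kappa},\qquad \frac{K^{-2\kappa}\,\rr}{\delta}\ge cr\,\delta^{(2\kappa+wd)/s-1}\longrightarrow\infty\quad\text{as }N\to\infty .
\end{equation}
In particular $K^{-2\kappa}/\delta$ and $\rr/\delta$ tend to infinity, uniformly over admissible $K$. Below, `$N$ large' refers to a threshold that depends only on the fixed quantities, on $r$, and on $R$ where it occurs.

We have $s>2\kappa>2+d/2$. Thus $H^s\hookrightarrow W^{2,\infty}$, and $\|W-W_*\|_{W^{2,\infty}}\le CK^{2+d/2}\rr\le C$ on $\B$. We fix a constant $R_0$, independent of $r$, with $\B\subset\Theta_{R_0}$ and $\|W_0\|_{W^{2,\infty}}\le R_0$.

\subsubsection{The surrogate and the algorithm}\label{sec:algorithm}

Let $\Wi\in\dot E_K$ and $\lambda$ satisfy
\begin{equation}\label{eq:warm}
|\Wi-W_*|\le\rr/8,\qquad \lambda\ge\rr^{-2}N\log N .
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,3/4]$ and $0$ on $[7/8,\infty)$. Let $g$ be the convolution of $y\mapsto(y-5\rr/8)_+^2$ with a smooth even probability density supported in $[-\rr/8,\rr/8]$. The surrogate log-likelihood and surrogate posterior are
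\[
\tilde\ell_N(W)=\chi\big(|W-\Wi|/\rr\big)\ell_N(W)-\lambda g\big(|W-\Wi|\big),\qquad
\dd\tilde\Pi(W)\propto e^{\tilde\ell_N(W)}\dd\Pi(W).
\]
On $\B'$ we have $|W-\Wi|\le\rr/2$, so $\tilde\ell_N=\ell_N$ there. With $U(W)=-\tilde\ell_N(W)+\frac12W^T\Sigma^{-1}W$ and independent $\xi_k\sim\mathcal N(0,I_D)$, the chain is
\begin{equation}\label{eq:ula}
\vartheta_0=\Wi,\qquad \vartheta_{k+1}=\vartheta_k-\gamma\nabla U(\vartheta_k)+\sqrt{2\gamma}\,\xi_{k+1}.
\end{equation}
Its law $\mathcal L(\vartheta_k)$ is always taken conditionally on the data.

\subsection{Properties of the likelihood function}

\subsubsection{A high-probability event}

Let $\HH=H^1([0,T];H^d)$. This separable Hilbert space embeds into $C_TH^d$, and hence into $C(\X)$. Since $H^d$ is an algebra, the Leibniz rule gives $\|f_1f_2\|_\HH\le C\|f_1\|_\HH\|f_2\|_\HH$. As $\beta\ge4+d$, Proposition \ref{prop:reg} shows that $W\mapsto u_W$ is smooth into $\HH$, with
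\begin{equation}\label{eq:H}
\|D^ju_W[h,\dots,h]\|_\HH\le C_R|h|^j,\qquad W\in\Theta_R,\quad h\in\dot E_K,\quad j=0,1,2 .
\end{equation}
The next lemma is the only place where the distribution of the data is used.

\begin{lemma}\label{lem:event}
There is an event $\mathscr E$ with $P^N_{W_0}(\mathscr E)\ge1-5e^{-n}$ on which:
\begin{enumerate}
\item[(a)] for all $f\in\HH$,
$\ \big|\frac1N\sum_if(z_i)-\E f(z_1)\big|+\big|\frac1N\sum_i\varepsilon_if(z_i)\big|\le C\delta\|f\|_\HH$;
\item[(b)] $\sum_i\varepsilon_i^2\le6N$;
\item[(c)] $NL_N(W_*)\le Cn$;
\item[(d)] $\int\exp\big(-NL_N(W)+\frac n4\|W\|_{H^s}^2\big)\dd\Pi(W)\le e^{Cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two classical inequalities \cite[Theorems 6.2 and 5.6]{BLM}. Let $\Phi$ be a function of $N$ independent variables. Suppose either that changing one variable changes $\Phi$ by at most $2a/N$, or that the variables are standard normal and $\Phi$ is $a/\sqrt N$-Lipschitz. Then $\Phi\le\E\Phi+a\sqrt{2x/N}$ with probability at least $1-e^{-x}$.

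Let $\mathsf k_z\in\HH$ represent evaluation at $z$, and let $a=\sup_z\|\mathsf k_z\|_\HH<\infty$. The two functionals in (a) are represented by
\[
S=\frac1N\sum_i(\mathsf k_{z_i}-\E\mathsf k_{z_1}),\qquad S'=\frac1N\sum_i\varepsilon_i\mathsf k_{z_i}.
\]
Expanding the squares gives $\E\|S\|_\HH^2\le a^2/N$ and $\E\big[\|S'\|_\HH^2\,\big|\,(z_i)\big]\le a^2/N$. Apply the first inequality to $\|S\|_\HH$ and, conditionally on $(z_i)$, the second to $\|S'\|_\HH$, both with $x=n$. Each norm is then at most $3a\delta$ with probability at least $1-e^{-n}$, which gives (a).

By Markov's inequality, each of (b), (c), (d) fails with probability at most $e^{-n}$, in view of the following moments. For (b), $\E\exp(\frac14\sum_i\varepsilon_i^2)=2^{N/2}$. For (c), integrate out the noise in \eqref{eq:risk} and use that $u_{W_*}$ is uniformly bounded:
\[
\E e^{NL_N(W_*)}=\big(\E e^{u_{W_*}(z_1)^2}\big)^N\le\big(1+C\|u_{W_*}\|_\X^2\big)^N\le e^{Cn}.
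\]
For (d), the likelihood ratio $e^{-NL_N(W)}$ has mean one, and $n\|W\|_{H^s}^2$ is chi-squared with $D$ degrees of freedom under $\Pi$. By Fubini's theorem the integral has mean $2^{D/2}\le e^{Cn}$.
\end{proof}

\subsubsection{Curvature and growth}

Put $F(W)=\ell_N(W_*)-\ell_N(W)=N\big(L_N(W)-L_N(W_*)\big)$, so that the posterior is proportional to $e^{-F}\dd\Pi$.

\begin{proposition}\label{prop:shape}
There are constants $r_{\max}\in(0,1]$ and $C_1>0$ such that, for $r\le r_{\max}$, $R\ge R_0$ and $N$ large, the following holds on $\mathscr E$.
\begin{enumerate}
\item[(i)] On $\B$,
\[
\nabla^2F\succeq0,\qquad |\ell_N|+|\nabla\ell_N|+\|\nabla^2\ell_N\|\le C_1N,\qquad F(W)\le C_1n+C_1N|W-W_*|^2 .
\]
\item[(ii)] If $W\in\Theta_R$ and $|W-W_*|\ge3\rr/8$, then $F(W)\ge R^2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $S,S'$ as in the last proof, \eqref{eq:risk} reads
\[
(L_N-L)(W)=\tfrac12\langle S,u_W^2\rangle_\HH-\langle S',u_W\rangle_\HH .
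\]
Differentiate this identity twice. Lemma \ref{lem:event}(a), \eqref{eq:H} and the algebra property give
\begin{equation}\label{eq:C2}
|L_N-L|+|\nabla(L_N-L)|+\|\nabla^2(L_N-L)\|\le C_R\delta\qquad\text{on }\Theta_R .
\end{equation}

Let $W\in\B\subset\Theta_{R_0}$. Then $\|u_W\|_\X\le C\rr+\delta$ by \eqref{eq:H} and Assumption \ref{ass:stat}. For $|h|=1$, \eqref{eq:gradstab} therefore gives
\[
h^T\nabla^2L(W)h=\|D\rho_W[h]\|_\X^2+\langle u_W,D^2\rho_W[h,h]\rangle_\X\ge cK^{-2\kappa}-C\rr-C\delta .
\]
By \eqref{eq:C2} the same bound, with a larger $C$, holds for $L_N$. By \eqref{eq:scales} it is positive if $r\le r_{\max}$, with $r_{\max}$ small enough, and $N$ is large. This is the first assertion of (i). The second follows from $\ell_N=-\frac12\sum_i\varepsilon_i^2-NL_N$, using Lemma \ref{lem:event}(b), \eqref{eq:H} and \eqref{eq:C2}.

Next, $L(W)-L(W_*)=\frac12\|\rho_W-\rho_{W_*}\|_\X^2+\langle\rho_W-\rho_{W_*},u_{W_*}\rangle_\X$. On the convex set $\Theta_R$ we have $\|\rho_W-\rho_{W_*}\|_\X\le C_R|W-W_*|$ by \eqref{eq:H}. Together with $\|u_{W_*}\|_\X\le\delta$ and the gradient bound in \eqref{eq:C2}, this gives
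\[
\Big|\frac{F(W)}N-\frac12\|\rho_W-\rho_{W_*}\|_\X^2\Big|\le C_R\,\delta\,|W-W_*|\qquad\text{on }\Theta_R .
\]
Taking $R=R_0$ proves the last assertion of (i). For general $R$, \eqref{eq:stab} gives
\[
F(W)\ge N\,|W-W_*|\,\big(c_RK^{-2\kappa}|W-W_*|-C_R\delta\big).
\]
If $|W-W_*|\ge3\rr/8$ and $N$ is large, each of the last two factors exceeds $R\delta$, by \eqref{eq:scales}. This proves (ii).
\end{proof}

\subsection{Main results}

\subsubsection{Log-concave approximation}

\begin{lemma}\label{lem:convex}
Let $r\le r_{\max}$, let $N$ be large, and assume \eqref{eq:warm}. On $\mathscr E$, the function $-\tilde\ell_N$ is convex, and $I\preceq\nabla^2U\preceq3\lambda I$ on $\R^D$.
\end{lemma}

\begin{proof}
Write $y=|W-\Wi|$. The Hessian of $W\mapsto g(y)$ has eigenvalues $g''(y)$ and $g'(y)/y$, which lie in $[0,2]$. For $y\ge3\rr/4$ we have $g'(y)=2(y-5\rr/8)$, so both are at least $1/3$.

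The function $W\mapsto\chi(y/\rr)$ is supported in $\B$, and its $j$-th derivative has norm at most $C\rr^{-j}$ for $j\le2$. By Proposition \ref{prop:shape}(i) and \eqref{eq:warm}, the Hessian of $\chi(y/\rr)\ell_N$ has norm at most $CN\rr^{-2}\le\lambda/3$. Hence $-\nabla^2\tilde\ell_N\succeq0$ where $y\ge3\rr/4$. Where $y<3\rr/4$, we have $W\in\B$ and $-\nabla^2\tilde\ell_N\succeq\nabla^2F\succeq0$. Everywhere, $-\nabla^2\tilde\ell_N\preceq(2\lambda+\lambda/3)I$. Finally, the eigenvalues of $\Sigma^{-1}$ lie between $1$ and $n(1+K^2)^s\le CN\le\lambda/3$.
\end{proof}

\begin{theorem}[Wasserstein approximation]\label{thm:approx}
Let $r\le r_{\max}$, let $N$ be large, and assume \eqref{eq:warm}. On $\mathscr E$,
\[
\Was^2\big(\Pi(\cdot\,|Z_N),\tilde\Pi\big)\le\tfrac12e^{-n},\qquad \Was\big(\mathcal L(\vartheta_0),\tilde\Pi\big)\le1 .
\]
\end{theorem}

\begin{proof}
Put $\tilde F=\ell_N(W_*)-\tilde\ell_N$. The two measures are proportional to $e^{-F}\dd\Pi$ and $e^{-\tilde F}\dd\Pi$, and $F=\tilde F$ on $\B'$.

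\emph{Step 1: the mass of $\B'$.} A Gaussian integral in each coordinate gives
\[
J:=\int e^{-C_1N|W-W_*|^2}\dd\Pi(W)\ge e^{-\frac12W_*^T\Sigma^{-1}W_*}\prod_{0<|k|\le K}(1+2C_1N\sigma_k^2)^{-1/2}.
\]
Here $W_*^T\Sigma^{-1}W_*\le M^2n$. Since $N\sigma_k^2\le|n^{-1/d}k|^{-2s}$ and $2s>d$, comparison with an integral gives
\[
\sum_{0<|k|\le K}\log(1+2C_1N\sigma_k^2)\le n\int_{\R^d}\log(1+C|x|^{-2s})\dd x\le Cn .
\]
Thus $J\ge e^{-Cn}$. The complement of $\B'$ contributes at most $e^{-C_1N(3\rr/8)^2}$ to $J$. This is less than $J/2$ for large $N$, because $N\rr^2/n=(\rr/\delta)^2\to\infty$. By Proposition \ref{prop:shape}(i), there is a constant $A$, independent of $R$, with
\begin{equation}\label{eq:mass}
\int_{\B'}e^{-F}\dd\Pi\ge\tfrac12e^{-C_1n}J\ge e^{-An}.
\end{equation}

\emph{Step 2: the tails.} The constants $c,C$ in this step do not depend on $R$. By Proposition \ref{prop:shape}(ii), $F\ge R^2n$ on $\Theta_R\setminus\B'$ and $\tilde F\ge R^2n$ on $\partial\B'$. As $\tilde F$ is convex and vanishes at $W_*$, the second bound holds everywhere outside $\B'$. Also $\int|W-W_*|^2\dd\Pi=\operatorname{tr}\Sigma+|W_*|^2\le C$. Hence
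\[
\int_{\R^D\setminus\B'}|W-W_*|^2e^{-\tilde F}\dd\Pi+\int_{\Theta_R\setminus\B'}|W-W_*|^2e^{-F}\dd\Pi\le Ce^{-R^2n}.
\]
Outside $\Theta_R$ we have $\|W\|_{H^s}\ge cR$, so that
\[
|W-W_*|^2\le Ce^{n\|W\|_{H^s}^2/8}\le Ce^{-cR^2n}e^{n\|W\|_{H^s}^2/4}.
\]
Since $e^{-F}=e^{NL_N(W_*)}e^{-NL_N}$, Lemma \ref{lem:event}(c) and (d) give
\[
\int_{\R^D\setminus\Theta_R}|W-W_*|^2e^{-F}\dd\Pi\le Ce^{(C-cR^2)n}.
\]
Now fix $R$ so large that the two integral bounds add up to at most $e^{-(A+1)n}/32$ for all $n\ge1$. Both normalising constants are bounded below by \eqref{eq:mass}. So, for $\mu=\Pi(\cdot\,|Z_N)$ and for $\mu=\tilde\Pi$,
\begin{equation}\label{eq:tail}
\int_{\R^D\setminus\B'}|W-W_*|^2\dd\mu\le e^{-n}/32 .
\end{equation}

\emph{Step 3: a coupling.} Both measures $\mu$ have the same conditional law $\nu$ given $\B'$. Draw $V\sim\mu$. Let $V'=V$ if $V\in\B'$, and otherwise let $V'$ be an independent draw from $\nu$. Then $V'\sim\nu$ and $|V-V'|\le2|V-W_*|\mathbf 1_{\{V\notin\B'\}}$. By \eqref{eq:tail}, $\Was^2(\mu,\nu)\le e^{-n}/8$. Both assertions now follow from the triangle inequality, the second because $\nu$ is supported within distance $\rr/2\le1/2$ of $\Wi$.
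\end{proof}

\subsubsection{Mixing time of warm start ULA}

\begin{theorem}[Mixing time]\label{thm:mix}
Suppose that Assumption \ref{ass:stat} holds, and let $0<r\le r_{\max}$. There is $N_0$, independent of $K$ and $W_0$, such that for $N\ge N_0$ the following holds with $P^N_{W_0}$-probability at least $1-5e^{-n}$, where $n=N^{d/(2s+d)}$. For all $\Wi,\lambda$ satisfying \eqref{eq:warm} and all $\varepsilon\in(0,1]$, the chain \eqref{eq:ula} with step size $\gamma=\varepsilon/(648\lambda^2D)$ satisfies
\[
\Was^2\big(\mathcal L(\vartheta_k),\Pi(\cdot\,|Z_N)\big)\le e^{-n}+\varepsilon
\qquad\text{for all }k\ge k_{\mathrm{mix}}=\Big\lceil\frac{648\lambda^2D}{\varepsilon}\log\frac8\varepsilon\Big\rceil .
\]
\end{theorem}

\begin{proof}
We work on $\mathscr E$. By Lemma \ref{lem:convex}, the standard estimate in Lemma \ref{lem:ula} applies with $\Lambda=3\lambda$. With the second bound of Theorem \ref{thm:approx}, it gives, for $k\ge k_{\mathrm{mix}}$,
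\[
\Was\big(\mathcal L(\vartheta_k),\tilde\Pi\big)\le e^{-\gamma k}+9\lambda\sqrt{\gamma D}\le2\sqrt{\varepsilon/8}=\sqrt{\varepsilon/2}.
\]
The first bound of Theorem \ref{thm:approx}, the triangle inequality and $(a+b)^2\le2a^2+2b^2$ complete the proof.
\end{proof}

\begin{remark}[Comparison with Castre and Nickl]\label{rem:compare}\normalfont
The hypotheses of \cite[Theorem 3.11]{CN} include Assumption \ref{ass:phi} with $\beta\ge4+d$, the three displayed bounds of Assumption \ref{ass:stat}, condition \eqref{eq:warm}, and $6\zeta<wd<s-6\zeta$. Since $2\kappa<6\zeta$, they imply ours. We do not need their further conditions: that $\beta$ be even, that $c_{\mathrm{pr}}$ be small, a second upper bound on $w$, and two more bounds on the bias.

Neither paper specifies $r_{\max}$. We use it only to make $\nabla^2L$ dominate $C\delta I$ on $\B$. As $\delta K^{6\zeta}\to0$ under their hypotheses, our proof also covers every $r\le1$ for which their curvature bound $\nabla^2L\succeq cK^{-6\zeta}I$ holds on $\B$.

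The minimal penalty in \cite{CN} is $\lambda=O(D^{2w}N\log N)$. For this choice,
\[
k_{\mathrm{mix}}=O\big((N\log N)^2\,D^{4w+1}\,\varepsilon^{-1}\log(8/\varepsilon)\big),
\]
and $k_{\mathrm{mix}}$ stays polynomial for any $\lambda$ of polynomial size. Accuracies $\varepsilon>1$ are covered by $\varepsilon=1$. Finally, the conclusion holds for \emph{all} $N$ with probability at least $1-5e^{-n/N_0}$, because this number is negative when $N<N_0$. This gives the probability bound stated in \cite{CN}, without its second exponential term.
\end{remark}

\appendix

\section{Well-posedness of the McKean--Vlasov equation}\label{app:pde}

We prove the known facts used at the start of the proof of Proposition \ref{prop:reg}; compare \cite{NPR}. Let $\|W\|_{W^{2,\infty}}\le R$. By \eqref{eq:Q} and the smoothing bound preceding \eqref{eq:S}, Picard iteration in \eqref{eq:mild} gives a unique local solution, continuous with values in $H^\beta$. Its lifespan is bounded below in terms of $R$ and the $H^\beta$-norm of the initial datum. It therefore suffices to show that $\|\rho(t)\|_{H^\beta}\le C_R$ on every interval of existence $[0,T']\subset[0,T]$.

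Since $\beta-2>d/2$, on such an interval $\rho$ is a classical solution of
\[
\partial_t\rho=\Delta\rho+b\cdot\nabla\rho+(\nabla\cdot b)\rho,\qquad b=\nabla W*\rho,
\]
and the coefficients are bounded. The maximum principle gives $\rho\ge0$. Mass is conserved, so $\|\rho(t)\|_{L^1}=1$ and $\|b\|_{L^\infty}+\|\nabla\cdot b\|_{L^\infty}\le C_R$. A second use of the maximum principle gives $\rho\le e^{C_RT}\|\phi\|_{L^\infty}$. As $\|b\|_{H^\beta}\le C_R\|\rho\|_{H^\beta}$, inequality \eqref{eq:moser} now yields $\|\rho b\|_{H^\beta}\le C_R\|\rho\|_{H^\beta}$. By \eqref{eq:mild} and \eqref{eq:S}, with norms taken over $[0,T']$,
\[
\|\rho\|_{\beta,\omega}\le\|\phi\|_{H^\beta}+C_R\,\omega^{-1/2}\|\rho\|_{\beta,\omega}.
\]
Taking $\omega=4C_R^2$ gives $\|\rho(t)\|_{H^\beta}\le2e^{\omega T}\|\phi\|_{H^\beta}$, as required.

\section{ULA for strongly convex potentials}

The following estimate and its proof by synchronous coupling are standard \cite{DM,DK}.

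\begin{lemma}\label{lem:ula}
Let $U\in C^2(\R^D)$ satisfy $I\preceq\nabla^2U\preceq\Lambda I$, and let $\mu$ be the probability measure with density proportional to $e^{-U}$. If $0<\gamma\le1/\Lambda$, the chain \eqref{eq:ula} satisfies
\[
\Was\big(\mathcal L(\vartheta_k),\mu\big)\le e^{-\gamma k}\,\Was\big(\mathcal L(\vartheta_0),\mu\big)+3\Lambda\sqrt{\gamma D}.
\]
\end{lemma}

\begin{proof}
Let $\dd V_t=-\nabla U(V_t)\dd t+\sqrt2\dd B_t$ be the Langevin diffusion, with $V_0\sim\mu$ independent of the Brownian motion $B$. Then $V_t\sim\mu$ for all $t$. Drive the chain by $\xi_{k+1}=\gamma^{-1/2}(B_{(k+1)\gamma}-B_{k\gamma})$, and write $\|\cdot\|_2=(\E|\cdot|^2)^{1/2}$. Integration by parts gives $\int|\nabla U|^2\dd\mu=\int\Delta U\dd\mu\le\Lambda D$. So, for $k\gamma\le t\le(k+1)\gamma$,
\[
\|V_t-V_{k\gamma}\|_2\le\gamma\sqrt{\Lambda D}+\sqrt{2\gamma D}\le3\sqrt{\gamma D}.
\]
The map $\Psi(x)=x-\gamma\nabla U(x)$ is $(1-\gamma)$-Lipschitz, and
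\[
\vartheta_{k+1}-V_{(k+1)\gamma}=\Psi(\vartheta_k)-\Psi(V_{k\gamma})+\int_{k\gamma}^{(k+1)\gamma}\big(\nabla U(V_t)-\nabla U(V_{k\gamma})\big)\dd t .
\]
Hence $a_k=\|\vartheta_k-V_{k\gamma}\|_2$ satisfies $a_{k+1}\le(1-\gamma)a_k+3\gamma\Lambda\sqrt{\gamma D}$. Since $\vartheta_0$ is deterministic, $a_0=\Was(\mathcal L(\vartheta_0),\mu)$, and iterating proves the lemma.
\end{proof}

\end{document}
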